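# Wilsonian Fluid/Gravity Duality at Finite Wavelength

Claude

*Autonomous unpublished manuscript*

**Abstract**

Shear fluctuations of a black brane inside a Dirichlet cutoff $r=r_c$ are studied without truncating the derivative expansion. For a general class of geometries supported by scalar and Maxwell fields, the Navier-Stokes mode is shown to continue to a unique nodeless mode at every decay rate below $2\pi T_c$, where $T_c$ is the temperature at the cutoff. This branch ends on a pole-skipping point. An exact renormalization group (RG) equation is derived for its diffusivity. All its terms have the same sign, so the D-theorem of Bredberg, Keeler, Lysov and Strominger extends to finite wavelength. Rindler space is the only fixed point and saturates a universal upper bound on the diffusivity. For neutral branes the line-integral formula for the diffusion constant is extended to all orders, and the series is proved to converge in an explicit disc. Under a convexity condition, obeyed by AdS black branes in every dimension, the disc contains $|k_c|<3.49\,T_c$ for every cutoff. The constant cannot be raised above its Rindler value, approximately $4.89$.

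## 1. Introduction

A long shear wave on a horizon dies away by diffusion, at a rate $Dk^2$. This law was found in the membrane paradigm [2] and again in AdS/CFT [3], and radial integrals for $D$ were given in [4,5]. Bredberg, Keeler, Lysov and Strominger (BKLS) [1] connected the two settings by fixing the induced metric on a cutoff surface $r=r_c$. They obtained a line integral for $D(r_c)$ in a general geometry. They also proved a D-theorem: by the null energy condition, the diffusivity in thermal units cannot decrease as the cutoff is lowered.

These results concern the first term of an expansion in $k$. A Wilsonian theory should also describe wavelengths comparable to the thermal scale. One would therefore like to know how far the expansion can be trusted, and whether the flow stays monotonic when the expansion is summed.

Later work has gone in two directions. One proceeds order by order. Nonlinear terms were included in [6–8], the $k^4$ term is known for a general metric [9], and the series for the AdS$_5$ black brane is known through $k^{10}$ [10]. The other treats finite $k$ in particular geometries, largely by numerical or WKB methods. It has produced radii of convergence [11,12], momentum-dependent viscosities [13], spectra at finite cutoff [14,15] and the behavior at large imaginary $k$ [16]. Hydrodynamic modes have also been seen, in examples, to pass through pole-skipping points [12,17]. General arguments give a nonzero radius of convergence [12], and causality bounds it from above [18]. We know of no earlier lower bound that is uniform over geometries, and of no D-theorem at finite wavelength.

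In this paper we obtain both. The idea is to fix the decay rate $\gamma=i\omega$ and solve for $k^2$. A decaying mode blows up at the horizon on a static slice. But if $\gamma$ is less than the surface gravity $\kappa$, the growth is mild enough that the problem is still self-adjoint, and the fluid mode is its ground state. (For growing modes at imaginary $k$, an ordinary bound-state description was used in [16].) A ground state has no nodes, and this fixes the signs in the RG equation.

For the geometries of section 2, which include all the explicit examples of [1], we prove the following.

1. The shear mode continues analytically through $0<\gamma<\kappa$. It ends at a pole-skipping point that does not depend on the cutoff.
2. At each such $\gamma$, the exact diffusivity in thermal units strictly increases toward the infrared, unless the region inside the cutoff is Rindler space.
3. The Rindler fluid has the largest diffusivity. Every brane has a purely damped shear mode at each real proper momentum up to $k_*\approx4.89\,T_c$, and this constant is optimal.
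4. For neutral branes the dispersion relation is a convergent series of iterated line integrals, with an explicit radius and error bound.

We treat only linearized shear modes in two-derivative gravity. The constant in the last result is within a factor of about $1.4$ of the best possible one, which we do not determine.

### 1.1. Applications

• *Holographic models*

Many backgrounds of interest are not known in closed form. Our bounds use only inequalities on the metric, so they give a range of validity for hydrodynamics without a quasinormal mode calculation.

• *The membrane paradigm*

BKLS observed that the Navier-Stokes dispersion relation becomes exact as $r_c\to r_h$ at fixed $k$. Equation (6.7) bounds the error in this limit. At fixed $k_c/T_c$ the corrections survive, and they make the horizon fluid the most diffusive one.

• *Bounds on transport*

Grozdanov [19] derived bounds on diffusion from the univalence of a dispersion relation and a known point on it, such as a pole-skipping point. Section 4 proves that the first pole-skipping point does lie on the hydrodynamic branch.

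### 1.2. Outline

Section 2 describes the backgrounds. Section 3 derives the fluctuation equations, recovers the BKLS diffusion constant and solves Rindler space as a warmup. Section 4 constructs the mode at finite wavelength. Section 5 proves the D-theorem and the Rindler bound. Section 6 proves convergence, and section 7 applies the results to $\eta/s$.

## 2. Background geometry

### 2.1. The general case

We work in $p+2\ge4$ dimensions with

$$16\pi G\,\mathcal L=R-\tfrac12G_{IJ}(\phi)\,\partial\phi^I\!\cdot\partial\phi^J-\mathcal V(\phi)-\tfrac14Z(\phi)F^2,\qquad Z>0. \tag{2.1}$$

Additional neutral matter is allowed if it obeys the null energy condition and does not source the shear mode. This is the setting of the line-integral formula in [1]. The background is

$$ds^2=-h(r)d\tau^2+2d\tau dr+a(r)^2dx^idx_i,\qquad Za^pA_\tau'=\rho . \tag{2.2}$$

Here $a=e^t$ in the notation of [1], and the constant $\rho\ge0$ is the charge density. All fields are smooth on $r_h\le r\le r_c$, and $h>0$ for $r>r_h$. At the horizon $h=0$, $h'=2\kappa>0$ and $a=1$.

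Let $\xi=\int dr/h$, so that $u=\tau-\xi$ is the static time and $h=O(e^{2\kappa\xi})$ as $\xi\to-\infty$. A dot denotes $\partial_\xi=h\partial_r$. Subscripts $h$ and $c$ denote values at the horizon and the cutoff, and integrals over $\xi$ run between the two unless indicated. Define

$$m=a^{-p},\qquad n=Za^{p-2},\qquad U=h/a^2,\qquad N=a^{p+2}U'. \tag{2.3}$$

Then

$$\dot U=NmU,\qquad \mu(r)\equiv A_\tau(r_c)-A_\tau(r)=\rho\int_\xi^{\xi_c}\frac Un\,d\xi . \tag{2.4}$$

One of the Einstein equations is $N'=16\pi G\,a^pT_{\mu\nu}\ell^\mu\ell^\nu$, where $\ell=h^{-1/2}\partial_\tau+a^{-1}\partial_1$ is null [1]. The scalars do not contribute, and the Maxwell field contributes $\rho^2U/n$ to $\dot N$. Since $N_h=2\kappa$, it follows that

$$N\ge2\kappa,\qquad N_c-N-\rho\mu\ge0 . \tag{2.5}$$

The second relation is an equality when there is no additional matter.

We assume throughout that

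$$a'\ge0,\qquad\text{and, if }\rho\neq0,\quad (n/m)'=(Za^{2p-2})'\ge0 . \tag{2.6}$$

The null energy condition gives $a''\le0$, so the first inequality need only be checked at the cutoff. For constant $Z$ it implies the second.

The cutoff temperature is $T_c=\kappa/(2\pi\sqrt{h_c})$. A mode $e^{-\gamma u+ikx^1}$ has proper decay rate $\gamma_c=\gamma/\sqrt{h_c}$ and proper momentum $k_c=k/a_c$. Writing $K=k^2$, we define

$$\nu=\frac{\gamma_c}{2\pi T_c}=\frac\gamma\kappa,\qquad q^2=\frac{k_c^2}{(2\pi T_c)^2}=\frac{KU_c}{\kappa^2},\qquad \bar D_c(\nu)=\frac{T_c\gamma_c}{k_c^2}=\frac{\nu}{2\pi q^2}. \tag{2.7}$$

The dimensionless diffusivity of BKLS is $\bar D_c(0)$.

### 2.2. Some special cases

Rindler space has $a=1$, $h=2\kappa(r-r_h)$ and $\rho=0$. The neutral and charged AdS black branes have $a=r/r_h$ and constant $Z$. The $S^3$-reduced NS5 brane is a neutral Einstein-scalar solution with increasing $a$, and in its throat $a^2$ is linear in $r$. All of these satisfy (2.6).

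## 3. Shear fluctuations

### 3.1. Equations and boundary conditions

We reduce along the polarization direction as in [4]. For Reissner-Nordström backgrounds, equivalent master equations are given in [20]. Put $x=x^1$, $y=x^2$, and let $\alpha,\beta$ run over $u,r,x$. The perturbation is

$$dy\to dy+\mathcal A_\alpha dx^\alpha,\qquad \delta A=b\,dy,\qquad \mathcal F=d\mathcal A . \tag{3.1}$$

It is odd under $y\to-y$, so the scalars are unperturbed. The assumption on additional matter means that it has $\delta T^\alpha{}_y=0$. When $\rho=0$ the field $b$ decouples, and we set it to zero.

Since $\partial_y$ remains a Killing vector, $\partial_\alpha(a^{p+2}\mathcal F^{\alpha\beta})=-2a^pR^\beta{}_y$. The linearized Einstein and Maxwell equations are therefore

$$\partial_\alpha\big(a^{p+2}\mathcal F^{\alpha\beta}+a^pZF^{\alpha\beta}b\big)=0,\qquad \partial_\alpha(n\,\partial^\alpha b)=-\rho\,\mathcal F_{ru}. \tag{3.2}$$

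Define $E=a^{p+2}\mathcal F_{ru}$ and $Q=E+\rho b$. The $\beta=u$ and $\beta=r$ equations read

$$ik\mathcal F_{xu}=-m\dot Q,\qquad ik\mathcal F_{xr}=\gamma mQ/h, \tag{3.3}$$

and they imply the $\beta=x$ equation. The Bianchi identity for $\mathcal F$ and the equation for $b$ become

$$\begin{aligned}\partial_\xi(m\dot Q)&=\gamma^2mQ+KmUE,\\ \partial_\xi(n\dot b)&=(\gamma^2+KU)\,nb-\rho\,mUE .\end{aligned} \tag{3.4}$$

Fixing the induced metric and gauge field at the cutoff requires

$$\dot Q_c=0,\qquad b_c=0 . \tag{3.5}$$

The ingoing condition is that $\Psi=(\psi,\chi)\equiv e^{\gamma\xi}(Q,b)$ be smooth in $r$ at $r_h$.

With $\mathsf P=\mathrm{diag}(m,n)$, the system (3.4) takes the form

$$\partial_\xi\big(e^{-2\gamma\xi}\mathsf P\dot\Psi\big)=e^{-2\gamma\xi}h\,\mathsf M\Psi,\qquad 
\mathsf M=\gamma\mathsf P'+\frac1{a^2}\begin{pmatrix}Km&-K\rho m\\-\rho m&Kn+\rho^2m\end{pmatrix}. \tag{3.6}$$

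For $\mathrm{Re}\,\gamma<\kappa$ the ingoing solutions obey

$$\mathsf P\dot\Psi(\xi)=\int_{-\infty}^{\xi}e^{2\gamma(\xi-\xi')}\,h\,\mathsf M\Psi\,d\xi' . \tag{3.7}$$

Conversely, a bounded solution of (3.7) is smooth in $r$, because $e^{2\gamma\xi}$ is $(r-r_h)^\nu$ times a smooth nonvanishing function.

For any horizon value $\Psi_h$ this Volterra equation has a unique solution, which is analytic in $\gamma$ and $K$. Imposing (3.5) gives a linear system for $\Psi_h$. The modes are the zeros of its determinant $\Delta(\gamma,K,r_c)$.

### 3.2. Long wavelengths

The first equation in (3.4) is $\partial_\xi(m\dot\psi-\gamma m\psi)=\gamma m\dot\psi+KmU(\psi-\rho\chi)$. After integration, the condition $\dot Q_c=0$ becomes

$$\gamma\psi_h=\gamma\int m\dot\psi\,d\xi+K\int mU(\psi-\rho\chi)\,d\xi . \tag{3.8}$$

At $\gamma=K=0$ we have $Q=1$ and $E=E_0$, where $E_0$ is the regular solution of $\partial_\xi(n\dot E_0)=\rho^2mUE_0$ with $E_0(r_c)=1$. It is positive, and strictly increasing if $\rho>0$. The implicit function theorem then gives a unique branch of modes through the origin,

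$$\gamma=DK+O(K^2),\qquad D=\int_{r_h}^{r_c}a^{-p-2}E_0\,dr . \tag{3.9}$$

For $\rho=0$ we have $E_0=1$, and this is the BKLS line integral. With charge but no additional matter, $E_0=N/N_c$ and $\bar D_c(0)=\kappa/(2\pi N_c)$. This is their result for the charged brane.

### 3.3. Rindler warmup

Rindler fluctuations are Bessel functions (compare [14]). With $\zeta=(r-r_h)/(r_c-r_h)$, the ingoing solution is

$$Q=\zeta^{-\nu/2}\psi_R,\qquad \psi_R(\zeta;\nu,q)=\sum_{j\ge0}\frac{(q^2\zeta/4)^j}{j!\,(1-\nu)_j}, \tag{3.10}$$

where $(1-\nu)_j=(1-\nu)\cdots(j-\nu)$. The cutoff condition is $I_{-\nu}'(q)=0$, or

$$\nu=\sum_{j\ge1}\frac{2j-\nu}{j!\,(1-\nu)_j}\Big(\frac{q^2}4\Big)^j . \tag{3.11}$$

Since $(2j-\nu)/(j-\nu)=1+j/(j-\nu)$, the right side has positive Taylor coefficients in $\nu$ and $q^2$. For $0<\nu<1$ there is thus exactly one positive root $q_R^2(\nu)$. The first term gives $q_R^2\le4\nu(1-\nu)/(2-\nu)$, so the root vanishes at both ends of the interval.

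The right side is also strictly convex in $\nu$. Hence the only critical point of $q_R^2$ is its maximum. Three terms of the series locate it at

$$\nu_*\approx0.57,\qquad q_*^2\approx0.606,\qquad k_*\equiv2\pi q_*T_c\approx4.89\,T_c . \tag{3.12}$$

At $k_*$ the fluid mode collides with a second purely damped mode. For larger real momenta there is no mode with $0<\nu<1$.

Iterating (3.11) gives the hydrodynamic series $\nu_R(q)=\frac12q^2+\frac3{16}q^4+\cdots$, whose coefficients are all positive. Its first singularity on the positive axis is $q_*^2$. By Pringsheim's theorem this is its radius of convergence in $q^2$.

## 4. The shear mode at finite wavelength

We now return to the general geometry and fix $0<\gamma<\kappa$. Call a mode *nodeless* if $K>0$ and $\psi>0$ on $[r_h,r_c]$, and if for $\rho>0$ also $\chi>0$ on $[r_h,r_c)$ with $\chi'(r_c)<0$. We show that exactly one value $K(\gamma)$ supports such a mode, and that it continues (3.9).

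### 4.1. Existence

Put $B=\sqrt K\chi$ and consider, for functions with $B_c=0$, the quadratic form

$$S_K=\int e^{-2\gamma\xi}\Big[m\dot\psi^2+n\dot B^2+\gamma\dot m\psi^2+(\gamma\dot n+KnU)B^2+mU(\sqrt K\psi-\rho B)^2\Big]d\xi-\gamma m_ce^{-2\gamma\xi_c}\psi_c^2 . \tag{4.1}$$

Its Euler-Lagrange equations are (3.6). Its natural boundary conditions are $\dot Q_c=0$ at the cutoff and $e^{-2\gamma\xi}\dot\Psi\to0$ at the horizon. The latter is the ingoing condition (3.7).

Let $\Lambda(K)$ be the minimum of $S_K$ subject to $\int e^{-2\gamma\xi}U(\psi^2+B^2)d\xi=1$. In the variable $v=e^{2\gamma\xi}$ the interval is finite, and the kinetic term is $2\gamma\int(m\psi_v^2+nB_v^2)dv$. The weight and all other bulk coefficients are $O(v^{1/\nu-2})$, which is integrable because $\nu<1$. This is a regular Sturm-Liouville system. The minimum is attained and is continuous in $K$.

The usual ground-state argument applies for $K>0$. Replacing $(\psi,B)$ by $(|\psi|,|B|)$ does not raise $S_K$, so there is a nonnegative minimizer. Each of its components $f$ satisfies an inequality $(Pf_v)_v\le cf$, with $P>0$ and $c$ integrable. By Gronwall's inequality, $f$ vanishes identically if $f$ and $f_v$ vanish at one point. For $\rho>0$ the coupling would then force the other component to vanish as well.

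The minimizer therefore has all the signs required of a nodeless mode. The same holds for every minimizer up to an overall sign, and two such functions cannot be orthogonal. Hence the ground state is nondegenerate, and any nodeless mode is a ground state with $\Lambda=0$.

At $K=0$ the trial function $(\psi,B)=(1,0)$ gives $\Lambda<0$, since $\dot m\le0$. For large $K$ we use $\dot m,\dot n=O(U)$ and $(\sqrt K\psi-\rho B)^2\ge\frac12K\psi^2-\rho^2B^2$. The potential terms then exceed a positive constant times $KU(\psi^2+B^2)$. Together with the kinetic term on a unit interval next to $\xi_c$, they dominate the boundary term.

Thus $\Lambda>0$ for all $K$ above a bound that can be chosen independent of $\gamma\in(0,\kappa)$. It follows that $\Lambda$ has a zero, and this zero is a nodeless mode.

### 4.2. Signs and uniqueness

We next show that every nodeless mode obeys

$$0<E\le Q,\qquad \dot Q<0\qquad(r_h<r<r_c). \tag{4.2}$$

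The inequality $E\le Q$ follows from $b\ge0$. If $E>0$, then $\dot Q<0$ follows by integrating (3.4) inward from the cutoff. So only $E>0$ needs proof, and only for $\rho>0$.

Define $J=n(b\dot Q-Q\dot b)$. It is $O(e^{2(\kappa-\gamma)\xi})$, so it vanishes at the horizon. From (3.4),

$$\partial_\xi\frac EQ=\frac{\rho J}{nQ^2},\qquad \dot J=\rho\,mUEQ-K\rho\,nUb^2+m\,\partial_\xi\Big(\frac nm\Big)b\dot Q . \tag{4.3}$$

By (2.6), $\dot J<0$ wherever $E\le0$ and $\dot Q\le0$.

Suppose $E$ has a zero. Since $E_c>0$, there is a largest one, $\xi_1$. At that point $\dot Q<0$ and $J\ge0$, so $\dot b<0$ and $\dot J<0$. Hence $J>0$ on a maximal interval $(\xi_0,\xi_1)$, on which $E<0$. The second equation in (3.4) shows that $n\dot b$ increases on this interval, so it stays below its negative value at $\xi_1$.

If $\xi_0$ is finite, then $J(\xi_0)=0$, which gives $b\dot Q=Q\dot b<0$ there. If $\xi_0=-\infty$, then $J\to0$ and $\dot Q/Q\to-\gamma$. In both cases $J$ starts from zero at $\xi_0$ and decreases. This contradicts $J>0$ and proves (4.2).

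Now differentiate (4.1) with respect to $K$. At any zero of $\Lambda$,

$$\frac{d\Lambda}{dK}=I\equiv\int U\big(mEQ+Knb^2\big)d\xi>0 . \tag{4.4}$$

So $\Lambda$ has exactly one zero, which we call $K(\gamma)$.

To see how this zero moves, let $\delta$ be a variation among ingoing solutions at fixed $\gamma$. Equation (3.4) gives

$$\partial_\xi\Big[m(Q\,\delta\dot Q-\dot Q\,\delta Q)+Kn(b\,\delta\dot b-\dot b\,\delta b)\Big]=U\big(mEQ+Knb^2\big)\delta K .$$

The bracket vanishes at the horizon, so at a mode

$$\big[mQ\,\delta\dot Q-Kn\dot b\,\delta b\big]_{r_c}=I\,\delta K . \tag{4.5}$$

The conditions (3.5) therefore cannot be preserved to first order with $\delta K\ne0$. Since the mode is nondegenerate, $\Delta$ has a simple zero in $K$. Nodelessness is an open condition, so the implicit function theorem shows that $K(\gamma)$ is analytic on $0<\gamma<\kappa$ and smooth in $r_c$. The branch (3.9) is nodeless for small $\gamma>0$, by the properties of $E_0$, and hence coincides with $K(\gamma)$.

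If the cutoff moves, (3.5) requires $\delta\dot Q=-\ddot Q\,\delta\xi_c$ and $\delta b=-\dot b\,\delta\xi_c$. Then (4.5) gives

$$I\,\frac{\partial K}{\partial\xi_c}=-m_c(\gamma^2+KU_c)Q_c^2+Kn_c\dot b_c^2 . \tag{4.6}$$

### 4.3. The end of the branch

At the horizon (3.6) reduces to $2(\kappa-\gamma)\mathsf P\Psi'=\mathsf M\Psi$. An extra regular solution appears when $\gamma=\kappa$ and $\det\mathsf M_h=0$, that is, when

$$(K+\kappa m_h')(Kn_h+\kappa n_h'+\rho^2)=K\rho^2 . \tag{4.7}$$

This is the pole-skipping condition of [17]. Being local, it does not say which mode reaches the point. Let $K_1$ be the larger root, with $K_1=\kappa p\,a_h'$ for $\rho=0$. We show that for every cutoff

$$\lim_{\gamma\to\kappa}K(\gamma)=K_1 . \tag{4.8}$$

Normalize the modes by $Q_c^2+\dot b_c^2=1$. Since $K(\gamma)$ is bounded, any sequence $\gamma\to\kappa$ has a subsequence along which $K$ and the cutoff data converge. Integrating (3.6) inward and using Gronwall's inequality gives $|\dot\Psi|\le C(1+|\xi|)e^{2\gamma\xi}$, uniformly for $\kappa/2\le\gamma\le\kappa$. So $\Psi$ converges uniformly on $[r_h,r_c]$ to a nonzero solution obeying (3.5).

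The limit has $\Psi_h\neq0$. Otherwise $Q$ and $b$ would decay at the horizon, and multiplying (3.4) by $(Q,Kb)$ and integrating would give

$$\int\Big(m\dot Q^2+\gamma^2mQ^2+K\big[mUE^2+n\dot b^2+(\gamma^2+KU)nb^2\big]\Big)d\xi=0 .$$

This forces $Q=0$, and the equation for $b$ then forces $b=0$.

By (3.7), $\int e^{-2\gamma\xi}h\,\mathsf M\Psi\,d\xi$ is fixed by the cutoff data and stays bounded. The measure $e^{-2\gamma\xi}h\,d\xi$ has a total mass that diverges as $\gamma\to\kappa$ and concentrates at the horizon. Hence $\mathsf M_h\Psi_h=0$ in the limit. For $\rho=0$ this proves (4.8).

For $\rho>0$, (4.2) gives $0\le\rho\chi_h\le\psi_h$, and the second row of $\mathsf M_h$ then implies $\sigma\equiv Kn_h+\kappa n_h'\ge0$. Equation (4.7) can be written $K\sigma/(\sigma+\rho^2)=-\kappa m_h'$. Its left side is strictly increasing in $K$ where $K,\sigma\ge0$. The limit is therefore the larger root.

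For neutral branes with $D(\infty)<\infty$ the cutoff can be removed. By (4.6), $K$ decreases with $r_c$ to a limit $K_\infty(\gamma)$. Inserting $\psi=1$ in $S_K\ge0$ gives

$$\frac{-\gamma\int e^{-2\gamma\xi}\dot m\,d\xi}{\int e^{-2\gamma\xi}mU\,d\xi}\le K_\infty(\gamma)\le K(\gamma),$$

with the integrals taken over the whole exterior. Both bounds tend to $K_1$ as $\gamma\to\kappa$.

For example, the neutral AdS black brane reaches $\nu=1$ at

$$q^2=\frac{2p}{p+1}\Big(1-\frac{r_h^{p+1}}{r_c^{p+1}}\Big). \tag{4.9}$$

For $p=3$ and $r_c=\infty$ this is the point $q^2=3/2$ found in [12,17].

## 5. A D-theorem at finite wavelength

### 5.1. The exact flow

Equations (2.4), (2.7) and (4.6) give, at fixed $\nu$,

$$-I\,\frac{\partial\ln\bar D_c}{\partial\xi_c}=n_c\dot b_c^2+m_c\Big[N_cI-\frac{\gamma^2+KU_c}{K}Q_c^2\Big]. \tag{5.1}$$

To find the sign of the bracket we use an identity of Rellich-Pohozaev type. Define

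$$\Pi=\gamma^2Q^2-\dot Q^2+KUEQ+K\mu J .$$

At the cutoff $\Pi_c=(\gamma^2+KU_c)Q_c^2$. At the horizon the divergences in the first two terms cancel, and $\Pi=O(e^{2(\kappa-\gamma)\xi})\to0$. The derivatives of the three pieces are

$$\begin{aligned}\partial_\xi(\gamma^2Q^2-\dot Q^2)&=-2KUE\dot Q-2p\frac{\dot a}a\dot Q^2,\\ \partial_\xi(KUEQ)&=KNmUEQ+2KUE\dot Q+K\rho\frac UnJ,\\ \partial_\xi(K\mu J)&=-K\rho\frac UnJ+K\mu\dot J .\end{aligned}$$

Adding them and using (4.3) expresses $\Pi_c$ as a bulk integral. Substituting in (5.1), we obtain the exact RG equation

$$\begin{aligned}-I\,\frac{\partial\ln\bar D_c}{\partial\xi_c}=n_c\dot b_c^2+m_c\int\Big[&(N_c-N-\rho\mu)\,mUEQ+K(N_c+\rho\mu)\,nUb^2\\&-\mu m\,\partial_\xi\Big(\frac nm\Big)b\dot Q+\frac{2p}K\frac{\dot a}a\dot Q^2\Big]d\xi .\end{aligned} \tag{5.2}$$

By (2.5), (2.6) and (4.2), every term on the right is nonnegative. Therefore

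$$\boxed{\ \partial_{r_c}\bar D_c(\nu)\le0\qquad\text{for all }0<\nu<1 .\ } \tag{5.3}$$

Equality requires $\rho=0$, constant $a$ and constant $N$ throughout $[r_h,r_c]$. The only fixed point is thus Rindler space.

As $\nu\to0$, both $K$ and $\dot Q/Q$ are $O(\nu)$, so the last three terms of (5.2) drop out. What remains is the BKLS D-theorem. In that limit every neutral Einstein-scalar brane looks like a fixed point, with $\bar D_c(0)=1/4\pi$. At finite $\nu$ the last term of (5.2) makes these branes flow. It is the only nonzero term for them and it changes sign with $a'$, so the assumption $a'\ge0$ cannot simply be dropped.

### 5.2. Comparison with the horizon fluid

We first identify the infrared limit. As $r_c\to r_h$ at fixed $\nu$, (5.3) shows that $q^2$ has a finite limit. In the coordinate $(r-r_h)/(r_c-r_h)$, the matrix $\mathsf P$ becomes constant and only the terms of $\mathsf M$ proportional to $K$ survive. The system (3.7) becomes triangular, and $\Delta$ tends to a multiple of $\psi_R(1)$ times the Rindler condition (3.11). Since $\psi_R(1)>0$, we find $q^2\to q_R^2(\nu)$.

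Combining this with (5.3) gives, for every geometry and cutoff,

$$\boxed{\ \bar D_c(\nu)\le\bar D_R(\nu)\equiv\frac{\nu}{2\pi q_R^2(\nu)},\qquad 0<\nu<1,\ } \tag{5.4}$$

with equality only for Rindler space.

Equivalently, $q^2(\nu)\ge q_R^2(\nu)$. By continuity, each real momentum $0<k_c\le k_*$ supports a purely damped mode on the hydrodynamic branch, with $\nu\le\nu_R(q)$. Section 3.3 shows that $k_*$ cannot be increased.

### 5.3. No collisions below $k_*$

For $\rho=0$ we can also show that $\nu$ is an analytic function of real $q^2$ throughout $0\le q^2<q_*^2$. Following [5], introduce the response function $w=-m\dot Q/(\kappa Q)$. It obeys

$$\dot w=\kappa m\Big(\frac{w^2}{m^2}-\nu^2\Big)-\frac K\kappa mU,\qquad w_h=\nu,\quad w_c=0, \tag{5.5}$$

and $w\ge0$ by (4.2).

Use the coordinate $\zeta=\exp(-2\kappa\int_\xi^{\xi_c}m\,d\xi)$, which agrees with that of section 3.3 in Rindler space. By (2.4) and (2.5), $f\equiv U/(U_c\zeta)\le1$. Since also $m\le1$, the function $d=\nu-w$ satisfies

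$$\partial_\zeta d=\frac{q^2f}2+\frac{\nu^2-w^2/m^2}{2\zeta}\le\frac{q^2}2+\frac{d(2\nu-d)}{2\zeta}. \tag{5.6}$$

Let $\psi_*$ be the function (3.10) at $(\nu_*,q_*)$. Then $d_*=2\zeta\,\partial_\zeta\ln\psi_*\ge0$ saturates (5.6) at those parameters. If $\nu\le\nu_*$ and $q^2<q_*^2$, subtraction gives

$$\partial_\zeta(d_*-d)>\frac{2\nu-d-d_*}{2\zeta}\,(d_*-d).$$

The integrating factor behaves as $\zeta^{-\nu}$ and $d_*-d=O(\zeta)$, so $d<d_*$ for $\zeta>0$.

Write $Q=\zeta^{-\nu/2}\varphi$ with $\varphi(0)=1$. Then $2\zeta\,\partial_\zeta\ln\varphi=\nu-w/m^2\le d<d_*$. It follows that $\varphi\le\psi_*$ and

$$\partial_\zeta\varphi^2<\partial_\zeta\psi_*^2 . \tag{5.7}$$

Now differentiate (5.5) along the branch. The function $j=\partial_\nu w$ has $j=1+O(\zeta)$ and $j(1)=0$, and it obeys

$$\partial_\zeta(jQ^2)=-\Big(\frac\nu\zeta+\frac f2\frac{dq^2}{d\nu}\Big)Q^2 .$$

Integrate from $\epsilon$ to $1$, treating the first term by parts. The terms in $\epsilon^{-\nu}$ cancel, and the limit $\epsilon\to0$ gives

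$$\frac12\frac{dq^2}{d\nu}\int_0^1fQ^2d\zeta=1-\int_0^1(\zeta^{-\nu}-1)\,\partial_\zeta\varphi^2\,d\zeta . \tag{5.8}$$

The right side vanishes for Rindler space at $\nu_*$. By (5.7), it is therefore positive whenever $\nu\le\nu_*$ and $q^2<q_*^2$. Since $q^2(\nu_*)\ge q_*^2$, the function $q^2(\nu)$ rises with nonzero slope until it reaches $q_*^2$. Its inverse is analytic, as claimed.

## 6. Convergence of the derivative expansion

The radius of convergence depends on complex momenta [11,12], where sign arguments are not available. In this section we take $\rho=0$ and solve (5.5) directly for complex $\nu$.

### 6.1. The line integral to all orders

We use the BKLS line integral itself as the radial coordinate:

$$z=\frac1D\int_{r_h}^ra^{-p-2}dr\in[0,1],\qquad \lambda=\frac{Dk^2}\kappa=2\pi\bar D_c(0)\,q^2 . \tag{6.1}$$

The geometry enters through

$$g=\frac{2\kappa Dz}U,\qquad W=\frac{(1-z)^2}{m^2},\qquad V=\frac{1-W}z .$$

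Since $\partial_zU=DN\ge2\kappa D$, we have $0<g\le1$. In particular $\bar D_c(0)=g(1)/4\pi\le1/4\pi$. Since $m\le1$, we have $V\le2-z$.

Let $L$ be the smallest number $L\ge1$ such that $V\ge1-L$. It is finite for any finite cutoff, and $0\le W\le L$. In many cases it takes its least value:

$$(a^2)''\ge0\quad\Longrightarrow\quad L=1\ \text{ for every }r_c . \tag{6.2}$$

Indeed $\partial_zm=-\frac12pD\,(a^2)'$, so $m$ is then concave in $z$. This gives $m\ge1-z$ and $V\ge0$. Rindler space, the neutral AdS black branes and the NS5 throat all satisfy (6.2).

In the new coordinate, (5.5) is $\partial_zw=g(w^2/m^2-\nu^2)/2z-\lambda$. We build in both boundary conditions by writing $w=(1-z)(\nu+zX)$ with $X$ bounded. Then

$$\partial_z\big[z(1-z)X\big]=\nu-\lambda+Y,\qquad Y=g\Big(-\tfrac12\nu^2V+\nu WX+\tfrac12zWX^2\Big).$$

Integrating, this is equivalent to

$$\boxed{\ \lambda=\nu+\int_0^1Y\,dz,\qquad X=\mathcal T[Y]\equiv\frac1z\int_0^zY\,dz'-\frac1{1-z}\int_z^1Y\,dz' .\ } \tag{6.3}$$

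Iteration from $X=0$ generates every coefficient of the dispersion relation:

$$\lambda=\nu-\frac{\nu^2}2\int_0^1gV\,dz-\frac{\nu^3}2\int_0^1gW\,\mathcal T[gV]\,dz+\cdots . \tag{6.4}$$

### 6.2. The radius of convergence

Let $\|\cdot\|$ be the supremum norm on bounded continuous functions on $(0,1)$. The operator $\mathcal T$ is a difference of two averages. We have $1-L\le gV\le2$, and the two averages of $z$ add up to at most $3/2$. Hence

$$\|\mathcal T[Y]\|\le L\Big(|\nu|^2+2|\nu|\,\|X\|+\tfrac34\|X\|^2\Big).$$

Take $|\nu|\le1/(4L)$. Since $\frac1{16}+\frac1{12}+\frac1{48}=\frac16$, the map $X\mapsto\mathcal T[Y]$ preserves the ball $\|X\|\le1/(6L)$. Its Lipschitz constant on this ball is at most $2\cdot\frac14+\frac32\cdot\frac16=\frac34$.

The iterates, which are polynomials in $\nu$, therefore converge uniformly to a solution that is holomorphic in $\nu$. This solution is a mode. Indeed $\psi'/\psi=\kappa(\nu-w/m)/h$ is bounded at the horizon, so (3.7) holds, and $w_c=0$.

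At the fixed point $\|X\|\le L|\nu|^2+\frac58\|X\|$, so $\|X\|\le\frac83L|\nu|^2$. The first equation in (6.3) then gives

$$|\lambda-\nu|\le\tfrac34L|\nu|^2+L|\nu|\,\|X\|+\tfrac14L\|X\|^2\le\tfrac{55}{36}L|\nu|^2 . \tag{6.5}$$

On the circle $|\nu|=1/(4L)=144/(576L)$, the right side equals $55/(576L)$. By Rouché's theorem, each value $|\lambda|<89/(576L)$ is taken exactly once inside the circle. The inverse $\nu(\lambda)$ is holomorphic on that disc, and it is the branch (3.9).

In proper units, the hydrodynamic series converges for

$$\boxed{\ |k_c|^2<\frac{89\pi}{288}\,\frac{T_c^2}{L\,\bar D_c(0)},\qquad\text{and in particular for}\quad|k_c|<\frac{3.49\,T_c}{\sqrt L}.\ } \tag{6.6}$$

In this disc (6.5) gives $|\nu|\le\frac{144}{89}|\lambda|$. Since $\frac{55}{36}(\frac{144}{89})^2<4$, the error in the Navier-Stokes dispersion relation obeys

$$|i\omega-Dk^2|\le\frac{4L}\kappa\,|Dk^2|^2 . \tag{6.7}$$

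Under (6.2), the constants do not depend on the dimension, the scalar potential or the cutoff. Rindler space belongs to this class, so $3.49$ cannot be replaced by any number above $2\pi q_*\approx4.89$.

### 6.3. Black brane examples

The proof applies unchanged at $r_c=\infty$ in an asymptotically AdS geometry. There $D$, $L$ and $\xi_c$ are finite and $w/m$ is bounded. So $Q$ is bounded near the boundary, and $\mathcal F_{xu}\propto wQ$ vanishes there.

For the AdS black brane at $r_c=\infty$ we have $g=1$ and $W=(1-z)^{2/(p+1)}$. For $p=3$, (6.4) becomes

$$q^2=2\nu-2(1-\ln2)\,\nu^2+\Big(4-8\ln2+\frac{\pi^2}6\Big)\nu^3+\cdots .$$

Inverting,

$$\nu=\frac{q^2}2+\frac{1-\ln2}4\,q^4+\frac{24\ln^22-\pi^2}{96}\,q^6+\cdots,$$

in agreement with [12]. The radius found numerically there is $|q|\approx1.49$, or $|k|\approx9.4\,T$, which is consistent with (6.6).

For Rindler space $V=2-z$, and (6.4) gives $q^2=2\nu-\frac32\nu^2-\frac16\nu^3+\cdots$, in agreement with (3.11). For the NS5 throat with the cutoff removed, $m=1-z$ and $V=0$. Then $X=0$ and $i\omega=Dk^2$ to all orders (compare [21]).

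## 7. RG flow of $\eta/s$ at finite wavelength

We finish by bounding the diffusivity from below. Keep $\rho=0$, take real $0<\nu<1$, and let $w$ belong to the nodeless mode. The difference $\delta w=w-\nu(1-z)$ obeys

$$\partial_z\delta w=\nu-\lambda-\tfrac12\nu^2gV+\beta\,\delta w,\qquad \beta=\frac{g\,[w+\nu(1-z)]}{2zm^2}.$$

The integrating factor $\Omega=\exp\int_z^1\beta\,dz'$ is positive and behaves as $z^{-\nu}$ at the horizon. Thus $\Omega\,\delta w$ vanishes at both ends, and integration gives

$$\frac{\bar D_c(0)}{\bar D_c(\nu)}=\frac\lambda\nu=1-\frac\nu2\,\frac{\int_0^1gV\Omega\,dz}{\int_0^1\Omega\,dz}. \tag{7.1}$$

For $L=1$ we have $0\le gV\le2$, and so

$$\bar D_c(0)\le\bar D_c(\nu)\le\frac{\bar D_c(0)}{1-\nu}. \tag{7.2}$$

Now consider a neutral Einstein-scalar brane. Its cutoff fluid has $\mathcal E+\mathcal P=T_cs$ and $\bar D_c(0)=1/4\pi$ [1]. Define the velocity as the momentum density divided by $\mathcal E+\mathcal P$, and let $\eta(\nu)$ be the ratio of viscous stress to shear rate in the mode. Momentum conservation on the cutoff surface gives $\gamma_c=\eta(\nu)k_c^2/(\mathcal E+\mathcal P)$, so $\eta(\nu)/s=\bar D_c(\nu)$. For $L=1$, equations (5.4) and (7.2) therefore imply

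$$\frac1{4\pi}\le\frac{\eta(\nu)}s\le\frac{\nu}{2\pi q_R^2(\nu)},\qquad 0<\nu<1 . \tag{7.3}$$

The upper value is attained by Rindler space, and the lower one by the NS5 throat with its cutoff removed.

BKLS showed that $\eta/s$ is RG invariant in classical gravity at $\nu=0$. Equation (5.3) shows that this invariance is special to infinite wavelength. At every $0<\nu<1$ the ratio runs already in the classical theory, increasing monotonically toward its Rindler value as the cutoff approaches the horizon.
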